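\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\tM}{\tilde{M}}

\begin{document}

\title{Relatively amenable coverings via Green's functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Polymerakis' theorem on the bottom of the spectrum of Schr\"odinger operators under relatively amenable Riemannian coverings, in its full generality. The proof works with the inverse of the operator, and rests on the positivity of its kernel and the Cauchy--Schwarz inequality. It uses no earlier theorem relating amenability to spectra.
\end{abstract}

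\section{Introduction}

The bottom of the spectrum of a Riemannian manifold cannot decrease when one passes to a covering space, and whether it increases is largely a question of amenability. Brooks \cite{Brooks} discovered this for universal coverings of closed manifolds. Ballmann, Matthiesen and Polymerakis \cite{BMP1} showed that every amenable covering preserves the bottom $\lambda_0$ of the spectrum of every Schr\"odinger operator. The converse holds when $\lambda_0$ is smaller than the bottom $\lambda_0^{\ess}$ of the essential spectrum on the base. This was proved under geometric assumptions in \cite{BMP2}, and without them in \cite{P1}.

In \cite{P2}, Polymerakis extended both results to a tower of coverings $p \colon M_2 \to M_1$ and $q \colon M_1 \to M_0$ in which $q$ is normal. He calls $p$ \emph{relatively amenable with respect to $q$}, or \emph{$q$-amenable}, if $q_*\pi_1(M_1)$ acts amenably by monodromy on a fiber of $q \circ p$. Our purpose is to give a simpler proof of his theorem.

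\begin{theorem}[{\cite[Theorem 1.1]{P2}}]\label{main}
Suppose that $p \colon M_2 \to M_1$ is a Riemannian covering and $q \colon M_1 \to M_0$ a normal Riemannian covering. For any Schr\"odinger operator $S_0$ on $M_0$, with lifts $S_1$ to $M_1$ and $S_2$ to $M_2$, the following hold.
\begin{enumerate}
\item[(i)] If $p$ is $q$-amenable, then $\lambda_0(S_2) = \lambda_0(S_1)$.
\item[(ii)] If $\lambda_0(S_2) = \lambda_0(S_1) < \lambda_0^{\ess}(S_0)$, then $p$ is $q$-amenable.
\end{enumerate}
\end{theorem}

The manifolds need not be complete, and the potential need not be bounded from below. In \cite{P2}, assertion (i) is reduced to an extension of the theorem of \cite{BMP1} to non-connected coverings. Assertion (ii) is reduced to a version of Brooks' theorem for the Neumann spectrum. That reduction uses a renormalization by a positive eigenfunction, the Cheng--Yau gradient estimate and the decomposition principle. The Neumann theorem was obtained in \cite{P1} from \cite{BMP2}, which relies on inequalities of Cheeger and Buser type. See \cite[Section 5]{BP} for a survey and a simplification in the case $q = \mathrm{id}$.

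None of these results is needed here, and the theorems of \cite{BMP1} and \cite{P1} quoted above are recovered as the case $q = \mathrm{id}$. We add a constant to make the operators positive, so that $1/\lambda_0(S_i)$ is the norm of an integral operator with positive kernel. Assertion (i) then takes one computation. For (ii), we push a maximizing sequence down from $M_2$ to $M_1$. Equality of the norms forces near equality in the Cauchy--Schwarz inequality, which says that the local integrals of the sequence form almost invariant vectors. If the covering is not $q$-amenable, these vectors must tend to zero, and this produces essential spectrum on $M_0$.

Several of the ideas have a history. Detecting amenability through the norm of a positive kernel goes back to Kesten \cite{Kesten}. The work closest in method is that of Saloff-Coste and Woess \cite{SW}, who compare invariant kernels on cocompact spaces with reduced kernels on the quotient, and obtain a generalization of Brooks' theorem. The pushdown is taken from \cite{BMP1}. Almost invariant vectors were used for twisted Laplacians by Sunada \cite{Sunada}. Green's functions appear, through pointwise estimates, in the proof of a special case of (i) by Ji, Li and Wang \cite{JLW}. Our last step is in the spirit of the domination theorems for positive operators in \cite{DF, PS}, although it does not use them.

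For completeness, we also deduce the principal application in \cite{P2}. A Riemannian manifold $M$ with universal covering space $\tM$ is \emph{spectrally-tight} if, for the Laplacian, $\lambda_0(M') < \lambda_0(\tM)$ for all other normal covering spaces $M'$ of $M$.

\begin{corollary}[{\cite[Theorem 1.2 and Corollary 5.1]{P2}}]\label{tight}
Suppose that $\lambda_0(\tM) < \lambda_0^{\ess}(M)$, as is the case when $M$ is closed. Then $M$ is spectrally-tight precisely when $\pi_1(M)$ has no non-trivial amenable normal subgroup.
\end{corollary}

Section \ref{prelim} recalls classical facts on Green's functions and amenable actions. In Section \ref{coverings} we express the three bottoms of spectra through a single kernel. Theorem \ref{main} is proved in Section \ref{spectrum}, and Corollary \ref{tight} in Section \ref{tightness}.

\section{Preliminaries}\label{prelim}

All manifolds are connected and have no boundary. A \emph{Schr\"odinger operator} on $M$ is an operator $S = \Delta + V$, with $V \in C^\infty(M)$, which is bounded from below on $C_c^\infty(M) \subset L^2(M)$. Spectral notions refer to its Friedrichs extension. Thus $\lambda_0(S)$ is the infimum of $\int_M (|\grad f|^2 + Vf^2)$ over compactly supported smooth, or Lipschitz, functions of unit $L^2$-norm.

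Let $\pi \colon M' \to M$ be a Riemannian covering and $S'$ the lift of $S$. The \emph{pushdown} of $f \in L^2(M')$ is the function
\[
h(x) = \Big( \sum_{y \in \pi^{-1}(x)} f(y)^2 \Big)^{1/2}
\]
on $M$. It has the same $L^2$-norm as $f$. If $f \in C_c^\infty(M')$, then $h$ is locally the Euclidean norm of a smooth vector-valued function. Hence it is Lipschitz, and $|\grad h(x)|^2 \le \sum_y |\grad f(y)|^2$ almost everywhere. Integrating gives, as in \cite{BMP1},
\begin{equation}\label{monotone}
\lambda_0(S) \le \lambda_0(S').
\end{equation}

\subsection{Green's functions}

Suppose that $\lambda_0(S) > 0$. Exhaust $M$ by smoothly bounded, relatively compact domains $\Omega_j$, with $\Omega_j = M$ if $M$ is closed. The first Dirichlet eigenvalue of $S$ on $\Omega_j$ is positive. Therefore $S$ satisfies the maximum principle on $\Omega_j$, and has a symmetric, lower semicontinuous Dirichlet Green's function $G_j \colon \Omega_j \times \Omega_j \to (0,\infty]$. The $G_j$ increase to a limit $G$, independent of the exhaustion, called the \emph{Green's function} of $S$ (see for instance \cite[Section 2]{Pinchover}). We write $Gf(x) = \int_M G(x,y) f(y)\,dy$, and recall the standard properties that we need.

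\begin{proposition}\label{green}
If $\lambda_0(S) > 0$, then the following hold.
\begin{enumerate}
\item[(a)] $G$ is symmetric, is invariant under isometries preserving $V$, and has a positive lower bound on each compact subset of $M \times M$.
\item[(b)] $S^{-1} f = Gf$ for $f \in L^2(M)$. In particular, $G$ is finite almost everywhere.
\item[(c)] If $f \ge 0$ is smooth and $Su = f$ has a smooth solution $u \ge 0$, then $Gf$ is the smallest such solution.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is immediate from the construction. For (b), equip the form domain of $S$ with the inner product given by the form. Then $G_j f$ is the orthogonal projection of $S^{-1}f$ onto $H_0^1(\Omega_j)$. These subspaces have dense union, so $G_j f \to S^{-1} f$. For $f \ge 0$, we also have $G_j f \to Gf$ by monotone convergence. In (c), the maximum principle gives $G_j f \le u$, hence $Gf \le u$. So $G_j f \to Gf$ in $L^1_{\mathrm{loc}}$, and $Gf$ is a distributional solution, which is smooth by elliptic regularity.
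\end{proof}

\subsection{Amenable actions}

Let a countable group $\Gamma$ act from the right on a countable set $X$, and write $(g\xi)(x) = \xi(xg)$ for functions $\xi$ on $X$. The action is \emph{amenable} if $\ell^\infty(X)$ has a $\Gamma$-invariant mean. Equivalently, there are non-negative unit vectors $\xi_n \in \ell^2(X)$ such that
\begin{equation}\label{reiter}
\langle \xi_n , g\xi_n \rangle \to 1 \quad \text{for every } g \in \Gamma.
\end{equation}
Indeed, for an amenable action one takes the normalized indicator functions of F\o{}lner sets \cite{Rosenblatt}. Conversely, \eqref{reiter} gives $\|g\xi_n^2 - \xi_n^2\|_1 \le 2\|g\xi_n - \xi_n\|_2 \to 0$, so any weak-$*$ limit point of $(\xi_n^2)$ in $\ell^\infty(X)^*$ is an invariant mean.

\section{Green's functions under coverings}\label{coverings}

We now work in the setting of Theorem \ref{main}. After adding a constant to $S_0$, we may assume that $\lambda_0(S_0) > 0$. By \eqref{monotone}, Proposition \ref{green} then applies to every lift of $S_0$.

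Write $M_i = \Gamma_i \backslash \tM$, where $\tM$ is the universal covering space, $\Gamma_2 \subset \Gamma_1 \subset \Gamma_0$, and $\Gamma_1$ is normal in $\Gamma_0$. The monodromy action of $q \circ p$ is the right action of $\Gamma_0$ on
\[
X = \Gamma_2 \backslash \Gamma_0 .
\]
So $p$ is $q$-amenable exactly when $\Gamma_1$ acts amenably on $X$. We regard functions on $M_i$ as $\Gamma_i$-invariant functions on $\tM$, and functions on $X$ as left $\Gamma_2$-invariant functions on $\Gamma_0$. From now on, $G$ is the Green's function of the lift $\tilde S$ of $S_0$ to $\tM$. It satisfies $G(\gamma x, \gamma y) = G(x,y)$ for $\gamma \in \Gamma_0$.

\begin{lemma}\label{images}
For $f \in L^2(M_i)$, we have $S_i^{-1} f(x) = \int_{\tM} G(x,y) f(y)\,dy$ almost everywhere.
\end{lemma}

\begin{proof}
Let $0 \le f \in C_c^\infty(M_i)$. By Proposition \ref{green}, $u = S_i^{-1}f$ is the smallest non-negative solution of $S_i u = f$. Since $\tilde S u = f$ on $\tM$, the function $Gf$ also solves this equation, and $Gf \le u$. As $Gf$ is $\Gamma_i$-invariant, it is a solution on $M_i$, so $Gf = u$. Since $f$ was arbitrary, the Green's function of $S_i$ agrees almost everywhere with $\sum_{g \in \Gamma_i} G(x,gy)$, which is the claim.
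\end{proof}

Let $Z$ be the quotient of $\tM \times \tM$ by the diagonal action of $\Gamma_0$. To a non-negative $f \in L^2(M_i)$ we associate its \emph{correlation}
\[
c_f(x,y) = \sum_{\gamma \in \Gamma_i \backslash \Gamma_0} f(\gamma x) f(\gamma y),
\]
which is a function on $Z$. For any measurable $a \ge 0$ on $Z$,
\begin{equation}\label{unfold}
\int_{M_i} \int_{\tM} a(x,y) f(x) f(y)\,dy\,dx = \int_Z a\, c_f ,
\end{equation}
since both sides equal the integral of $a(x,y)f(x)f(y)$ over $\Gamma_i \backslash (\tM \times \tM)$. Taking $a = G$, and using Lemma \ref{images} and $G \ge 0$, we get
\begin{equation}\label{norm}
\frac{1}{\lambda_0(S_i)} = \| S_i^{-1} \| = \sup_f \, \langle S_i^{-1} f, f \rangle = \sup_f \int_Z G\, c_f ,
\end{equation}
where $f$ runs over the non-negative unit vectors of $L^2(M_i)$.

\begin{lemma}\label{correlation}
Let $0 \le f \in L^2(M_2)$, with pushdowns $h$ to $M_1$ and $u$ to $M_0$. Then
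\[
c_f \le c_h \le c_u \qquad \text{and} \qquad c_h(x,gy) = c_h(x,y) \quad \text{for all } g \in \Gamma_1 .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\sum_{\delta \in \Gamma_2 \backslash \Gamma_1} f(\delta\gamma x) f(\delta\gamma y) \le h(\gamma x) h(\gamma y)$. Summing over $\gamma \in \Gamma_1 \backslash \Gamma_0$ gives $c_f \le c_h$. Likewise, $c_h(x,y) \le u(x)u(y) = c_u(x,y)$. Finally, $h(\gamma g y) = h(\gamma y)$ because $\gamma g \gamma^{-1} \in \Gamma_1$.
\end{proof}

\section{Bottom of spectrum and relative amenability}\label{spectrum}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $h \in L^2(M_1)$ and $\xi \in \ell^2(X)$ be non-negative unit vectors. Choose a Borel set $D \subset \tM$ meeting each $\Gamma_1$-orbit exactly once, and put
\[
m(g) = \int_D \int_D G(x,gy) h(x) h(y)\,dy\,dx \ge 0 \qquad (g \in \Gamma_1).
\]
Then $\sum_g m(g) = \langle S_1^{-1} h, h \rangle$ by Lemma \ref{images}.

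For each coset $C \in \Gamma_0 / \Gamma_1$, the sets $\gamma D$ with $\gamma \in C$ partition $\tM$. Hence we may define
\[
f_C(\gamma x) = \xi(\gamma) h(x) \qquad (\gamma \in C,\ x \in D).
\]
Normality gives $\Gamma_2 C = C$, so $f_C$ is a function on $M_2$. As $\gamma$ runs over representatives of $\Gamma_2 \backslash C$, the sets $\gamma D$ make up a fundamental domain for $\Gamma_2$. For each such $\gamma$, the sets $\gamma g D$ with $g \in \Gamma_1$ partition $\tM$. Lemma \ref{images} and the invariance of $G$ therefore give
\[
\|f_C\|^2 = \sum_{\gamma \in \Gamma_2 \backslash C} \xi(\gamma)^2 ,
\qquad
\langle S_2^{-1} f_C, f_C \rangle = \sum_{\gamma \in \Gamma_2 \backslash C} \ \sum_{g \in \Gamma_1} m(g)\, \xi(\gamma)\, \xi(\gamma g).
\]
Summing over $C$, we obtain
\[
\sum_{g \in \Gamma_1} m(g) \langle \xi, g\xi \rangle \le \|S_2^{-1}\| \sum_C \|f_C\|^2 = \|S_2^{-1}\| .
\]
Let $\xi$ run through a sequence satisfying \eqref{reiter} for $\Gamma_1$. Fatou's lemma yields $\langle S_1^{-1} h, h \rangle \le \|S_2^{-1}\|$. Thus $\lambda_0(S_2) \le \lambda_0(S_1)$ by \eqref{norm}, and the reverse inequality is \eqref{monotone}.
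\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $\lambda = \lambda_0(S_2) = \lambda_0(S_1)$, and suppose that $p$ is not $q$-amenable. By \eqref{norm}, there are non-negative unit vectors $f_n \in L^2(M_2)$ with $\int_Z G\, c_{f_n} \to 1/\lambda$. Let $h_n$ and $u_n$ be their pushdowns to $M_1$ and $M_0$, which are again unit vectors.

\medskip
\emph{Step 1: $\int_{K \times K} c_{f_n} \to 0$ for every compact $K \subset \tM$.}
We have $c_{f_n} \le c_{h_n}$ by Lemma \ref{correlation}, and $\int_Z G\, c_{h_n} \le 1/\lambda$ by \eqref{norm}. Hence $\int_Z G\, (c_{h_n} - c_{f_n}) \to 0$. On a compact subset of $\tM \times \tM$, the function $G$ has a positive lower bound and the projection to $Z$ has bounded multiplicity. So these correlations are locally integrable, and
\[
c_{h_n} - c_{f_n} \to 0 \quad \text{in } L^1_{\mathrm{loc}}(\tM \times \tM).
\]
Define $\xi_n \ge 0$ on $X$ by $\xi_n(\gamma) = \int_{\gamma K} f_n$. Then $\langle \xi_n, g\xi_n \rangle = \int_{K \times gK} c_{f_n}$, and in particular $\xi_n \in \ell^2(X)$. For $g \in \Gamma_1$, Lemma \ref{correlation} gives $\|\xi_n\|^2 \le \int_{K \times K} c_{h_n} = \int_{K \times gK} c_{h_n}$, whence
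\[
0 \le \|\xi_n\|^2 - \langle \xi_n, g\xi_n \rangle \le \int_{K \times gK} (c_{h_n} - c_{f_n}) \to 0 .
\]
If $\|\xi_n\|$ were bounded away from zero along a subsequence, the corresponding vectors $\xi_n/\|\xi_n\|$ would satisfy \eqref{reiter} for $\Gamma_1$, and $p$ would be $q$-amenable. Thus $\int_{K \times K} c_{f_n} = \|\xi_n\|^2 \to 0$.

\medskip
\emph{Step 2: this contradicts $\lambda < \lambda_0^{\ess}(S_0)$.}
Exhaust $\tM$ by compact sets $K_n$. By Step 1, after passing to a subsequence of $(f_n)$, we may assume that $n \int_{K_n \times K_n} c_{f_n} \to 0$. Define $a_n$ on $Z$ to be zero on the image of $(K_n \times K_n) \cap \{G \le n\}$, and equal to $G$ elsewhere. Then $a_n$ is symmetric, $0 \le a_n \le G$, and $a_n \to 0$ almost everywhere. Consider the operators
\[
A_n v(x) = \int_{\tM} a_n(x,y) v(y)\,dy \qquad (v \in L^2(M_0)).
\]
Lemma \ref{images} gives $|A_n v| \le S_0^{-1}|v|$. So the $A_n$ are bounded and self-adjoint on $L^2(M_0)$, and $\|A_n v\| \to 0$ for each $v$ by dominated convergence. The non-negative functions $w_n = A_n u_n$ therefore tend weakly to zero, since $\langle w_n, v \rangle = \langle u_n, A_n v \rangle$. On the other hand, by \eqref{unfold} and Lemma \ref{correlation},
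\begin{equation}\label{lower}
\|w_n\| \ge \langle A_n u_n, u_n \rangle = \int_Z a_n c_{u_n} \ge \int_Z a_n c_{f_n} \ge \int_Z G\, c_{f_n} - n \int_{K_n \times K_n} c_{f_n} \to \frac{1}{\lambda}.
\end{equation}

Choose $\mu$ with $\lambda < \mu < \lambda_0^{\ess}(S_0)$. By the spectral theorem, $S_0^{-1}$ is the sum of an operator of norm at most $1/\mu$ and an operator of finite rank. The latter maps $(w_n)$ to a sequence tending to zero in norm. Since $0 \le A_n w_n \le S_0^{-1} w_n$, we find
\[
\|w_n\|^2 = \langle u_n, A_n w_n \rangle \le \|S_0^{-1} w_n\| \le \frac{\|w_n\|}{\mu} + o(1).
\]
Hence $\limsup_n \|w_n\| \le 1/\mu < 1/\lambda$, contrary to \eqref{lower}.
\end{proof}

\section{Spectral-tightness}\label{tightness}

\begin{proof}[Proof of Corollary \ref{tight}]
Let $N$ be a normal subgroup of $\Gamma = \pi_1(M)$, and apply Theorem \ref{main} to the Laplacian and the tower $\tM \to N \backslash \tM \to M$. It shows that $\lambda_0(N \backslash \tM) = \lambda_0(\tM)$ if and only if the right action of $N$ on $\Gamma$ is amenable. This action is free, so there are $N$-equivariant maps $N \to \Gamma$ and $\Gamma \to N$. Invariant means push forward under equivariant maps. Hence the action is amenable if and only if the group $N$ is.
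\end{proof}

\end{document}
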